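\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bool}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title[Real-valued measurability without general sequences]{Real-valued
measurability without general sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

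\begin{abstract}
Fuchino, Greenberg and Shelah constructed a model in which the continuum
is real-valued measurable and, unlike in Solovay's model, there are no
general sequences. We give a short proof of their theorem, for the same
forcing and under the same hypotheses. It rests on placing their model
inside a random extension of an Easton extension, and on the law of large
numbers.
\end{abstract}

\maketitle

\section{Introduction}

Solovay (\cite{Solovay}) proved that a measurable cardinal $\kappa$ becomes
the continuum, and is real-valued measurable, once $\kappa$ random reals
have been added. (A cardinal $\kappa$ is \emph{real-valued measurable} if
its power set carries an atomless, $\kappa$-additive probability measure.)

Much of what is true in Solovay's model follows from real-valued
measurability alone. Fremlin's survey \cite{Fremlin} collects results of
this kind, and its problem P1 asks whether real-valued measurable cardinals
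can only arise in Solovay's way. Gitik and Shelah (\cite{GS}) gave a
different construction, and a preliminary report of Fuchino and Shelah
(\cite{FS}) describes a model with a club principle at a real-valued
measurable cardinal. Fuchino, Greenberg and Shelah (\cite{FGS}) then
isolated a measure-theoretic feature of Solovay's model that real-valued
measurability does not imply: the existence of \emph{$\sigma$-general
sequences} (Definition \ref{def: general}). The corresponding problem for
category was later treated, by another method, in \cite{GrS}.

The theorem of \cite{FGS} concerns a notion of forcing $\Q_\kappa$ whose
conditions are measures, and it has three parts. If $\kappa$ is measurable
and $2^\kappa=\kappa^+$, or under a more general closure hypothesis, then
$\Q_\kappa$ makes $\kappa=2^{\aleph_0}$ real-valued measurable (Theorem
\ref{thm: rvm} below). In Solovay's model the random sequence is
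$\sigma$-general for every regular uncountable $\sigma<\kappa$ (Theorem
\ref{thm: Solovay}). And if $\kappa$ is Mahlo, then in $V^{\Q_\kappa}$ there
is no $\sigma$-general sequence for any regular $\sigma$ from $\aleph_2$ up
to and including the least inaccessible (Theorem \ref{thm: none}).

We prove all three parts from textbook facts. Two observations account for
the brevity.

The first is that a generic for $\Q_\kappa$ can be produced in two familiar
steps: choose a product measure by a closed Easton forcing, then add a point
that is random for this measure (Lemma \ref{lem: generic}). Preservation and
covering properties follow at once. One further random point yields a
generic ultrafilter on $\kappa$, and with it the measure. So we need neither
the analysis of compatibility in $\Q_\kappa$, nor the commuting diagrams of
quotient algebras, nor the limit along a directed system of measures, all of
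which are used in \cite{FGS}.

The second concerns general sequences. In \cite{FGS} they are refuted by
forcing infinitely many bits to agree. This calls for conditions that hold
with probabilities tending to $1$ over one fixed root, which are obtained
from a uniform density lemma and by homogenizing a family of Borel sets. But
a bias in the bits is already an event of measure zero. For a bias the fixed
probability $2/3$ is enough, and Fatou's lemma does the rest (Lemma
\ref{lem: bias}).

Several ingredients come from \cite{FGS} (we use the numbering of the arXiv
version) and are reproved here. They are the exhaustion argument of Lemma
\ref{lem: determine} (their Lemma 3.14), the chain of length $2^\kappa$ in
Theorem \ref{thm: rvm}, the interleaving in Lemma \ref{lem: clubs} (their
Lemma 4.10), the passage to a cylinder in Lemma \ref{lem: bias} (their Lemma
4.11), and the choice of the final segment and the club in Theorem
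\ref{thm: Solovay}. Lemma \ref{lem: Solovay} is Solovay's argument. Viewing
a forcing of mixed type as a projection of a closed part and a part with a
chain condition goes back to Abraham's analysis of Mitchell's forcing
(\cite{Abraham}). An Easton-support preparation followed by an algebra built
from product measures already appears in \cite[\S2]{GS}, and the interplay
of pure and local extensions resembles that in the pseudo-products of
\cite{FSS}.

\subsection{Notation}

Inaccessible means strongly inaccessible, and $\iota$ is the least
inaccessible cardinal. An inaccessible $\kappa$ is \emph{Mahlo} if the
inaccessibles are stationary in $\kappa$. The symbol $\subset$ allows
equality. In forcing, the smaller condition is the stronger one. We use the
following standard covering property.

\begin{fact}\label{fact: ccc}
Let $N$ be a model of ZFC, let $X,W\in N$, and let $\sigma$ be regular and
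uncountable in $N$. For every function $g\colon X\to[W]^{<\sigma}$ in a
c.c.c.\ extension of $N$ there is a function $g'\colon X\to[W]^{<\sigma}$ in
$N$ such that $g(x)\subset g'(x)$ for all $x\in X$.
\end{fact}

\subsection{Measure theory}

We write $\R$ for $2^\omega$ and $m$ for its usual measure. For a set of
ordinals $u$, a \emph{Borel} subset of $\R^u$ is a member of the product
$\sigma$-algebra. It depends on countably many coordinates, so it is coded
by a countable sequence of ordinals. We identify it with its preimage in
$\R^v$ for $v\supset u$, and with its reinterpretations in other models. The
measure of a Borel set, and the Borel function giving the measures of its
sections, are absolute. A \emph{null} set is a subset of a Borel set of
measure zero.

If $\mu(b)>0$ then $\mu\|b$ is the conditional measure
$c\mapsto\mu(b\cap c)/\mu(b)$. If $h$ is a function from a set of ordinals
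to Borel subsets of $\R$ of positive measure, we let
\[ m_h=\prod_{\alpha\in\dom h} m\|h(\alpha). \]
For $p\subset h$, the measures $m_p$ and $m_h$ agree on $\R^{\dom p}$.

The measure algebra $\B(m_h)$ is c.c.c. Forcing with it over a model $N$
amounts to adjoining a point that is \emph{$m_h$-random over $N$}, that is,
lies in no $m_h$-null Borel set coded in $N$. The point can be chosen in any
given positive Borel set of $N$. If $\bar r\in\R^\kappa$ is random over $V$
for Lebesgue measure and $\theta<\kappa$, then $\bar r\rest[\theta,\kappa)$
is random over $V[\bar r\rest\theta]$.

\section{Solovay's argument}

We begin by recalling how an ultrafilter in a random extension gives a
measure in the ground model.

\begin{lemma}\label{lem: Solovay}
Let $\aleph_0<\kappa\le2^{\aleph_0}$. Suppose that a probability measure
algebra $(\B,\mu)$ forces that $\dot\UU$ is a family of ground model subsets
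of $\kappa$ such that:
\begin{enumerate}
\item[(a)] any two members of $\dot\UU$, distinct or not, have infinite
intersection;
\item[(b)] every ground model partition of $\kappa$ into fewer than $\kappa$
pieces has a piece in $\dot\UU$.
\end{enumerate}
Then $\kappa$ is real-valued measurable.
\end{lemma}

\begin{proof}
Let $\lambda(A)=\mu(\bool{A\in\dot\UU})$. By (a), finite sets get measure
$0$. If $\seq{A_\xi}$ partitions $\kappa$ into fewer than $\kappa$ pieces,
possibly empty, then the values $\bool{A_\xi\in\dot\UU}$ are disjoint by (a)
and have join $1$ by (b). So $\sum_\xi\lambda(A_\xi)=1$.

Now let $A$ be a disjoint union of fewer than $\kappa$ sets $A_\xi$. Then
$\lambda(A)$ and $\sum_\xi\lambda(A_\xi)$ both equal
$1-\lambda(\kappa\setminus A)$. So $\lambda$ is a $\kappa$-additive
probability measure. An atom would give a nonprincipal $\kappa$-complete
ultrafilter on $\kappa$, which is impossible as $\kappa\le2^{\aleph_0}$.
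\end{proof}

\section{The construction of Fuchino, Greenberg and Shelah}

Throughout this section $\kappa$ is Mahlo. A set of ordinals $u$ has
\emph{Easton type} if $\sup(u\cap\theta)<\theta$ for every inaccessible
$\theta$.

\begin{definition}
Let $\P$ be the set of functions $p$ whose domain is a subset of $\kappa$ of
Easton type and whose values are Borel subsets of $\R$ of positive measure,
ordered by reverse inclusion.

The forcing $\Q=\Q_\kappa$ of \cite{FGS} consists of the measures
\[ [p,b]=m_p\|b, \]
where $p\in\P$ and $b\subset\R^{\dom p}$ is Borel with $m_p(b)>0$. The
\emph{support} of this measure is $\dom p$. The extensions of $\mu\in\Q$ are
the measures $(\mu\times m_r)\|c$, where $r\in\P$ has domain disjoint from
the support of $\mu$ and $c$ is a positive Borel set.
\end{definition}

A condition has many presentations $[p,b]$. Whichever is chosen, the
identity $([p,b]\times m_r)\|c=[p\cup r,b\cap c]$ shows that
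\begin{equation}\label{eq: order}
\text{the extensions of $[p,b]$ are exactly the $[q,c]$ with $q\supset p$
and $c\subset b$.}
\end{equation}

Fewer than $\iota$ sets of Easton type have a union of Easton type. So the
union of fewer than $\iota$ pairwise compatible members of $\P$ is in $\P$,
and $\P$ adds no new sequences of ground model objects of length less than
$\iota$. Also $\P,\Q\subset V_\kappa$.

\subsection{Producing a generic}

Say that $p\in\P$ \emph{determines} a set $D\subset\Q$ if there are
countably many Borel sets $c_n$ with $[p,c_n]\in D$ and
$m_p(\bigcup_nc_n)=1$.

\begin{lemma}\label{lem: determine}
If $D\subset\Q$ is dense and open, then every $p^*\in\P$ has an extension in
$\P$ that determines $D$.
\end{lemma}

\begin{proof}
We choose an increasing sequence of functions $p_\xi\supset p^*$ and
pairwise disjoint Borel sets $c_\xi$ with $[p_\xi,c_\xi]\in D$. At a
countable stage $\xi$, let $p=p^*\cup\bigcup_{\eta<\xi}p_\eta$ and let $b$
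be the complement of $\bigcup_{\eta<\xi}c_\eta$. If $m_p(b)=0$ then $p$
determines $D$, since $D$ is open, and we stop. Otherwise density and
\eqref{eq: order} give $[p_\xi,c_\xi]\in D$ with $p_\xi\supset p$ and
$c_\xi\subset b$. The numbers $m_{p_\xi}(c_\xi)$ are positive, and any
finitely many of them sum to at most $1$. So we stop at a countable stage.
\end{proof}

Let $H\subset\P$ be generic over $V$. Then $h=\bigcup H$ has domain
$\kappa$. Let $s\in\R^\kappa$ be $m_h$-random over $V[H]$, and let $G$ be
the upward closure in $\Q$ of
\[ \{[p,b] : p\in H,\ b\in V \text{ is a Borel subset of } \R^{\dom p},
   \ s\in b\}. \]
Here $m_p(b)>0$ holds automatically, because $s$ is random. Note that
$m_p\in G$ for all $p\in H$.

\begin{lemma}\label{lem: generic}
The set $G$ is a $\Q$-generic filter over $V$. If $\nu\in G$, then $s$ lies
in no $\nu$-null Borel set of $V$. Moreover $s\in V[G]$.
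\end{lemma}

\begin{proof}
The displayed set is directed, since $[p\cup p',b\cap b']$ extends $[p,b]$
and $[p',b']$. If $D\in V$ is dense and open, then some $p\in H$ determines
$D$, say by the sets $c_n$. As $s$ is random it lies in some $c_n$, and then
$[p,c_n]\in G\cap D$.

Let $\nu\in G$ and $\nu(c)=0$. Take $[p,b]\le\nu$ with $p\in H$ and
$s\in b$. By the definition of the ordering, $c$ is null for $[p,b]$ too.
Thus $m_h(b\cap c)=0$, and so $s\notin c$.

It follows that $s(\alpha)(n)=k$ if and only if some $\nu\in G$ gives
measure $1$ to $\{x : x(\alpha)(n)=k\}$. Hence $s\in V[G]$.
\end{proof}

Any given condition $[p,b]$ can be put into $G$, by choosing $H\ni p$ and
$s\in b$. Therefore a statement that holds in $V[G]$ for all choices of $H$
and $s$ is forced by $\Q$. From now on $H$, $h$, $s$ and $G$ are as above,
so that
\[ V\subset V[G]\subset V[H][s]. \]

\subsection{Cardinals and the continuum}

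\begin{lemma}\label{lem: Delta}
Let $p_\gamma\in\P$ for $\gamma<\kappa$. There is a stationary set
$S\subset\kappa$ such that the $p_\gamma$ for $\gamma\in S$ are pairwise
compatible.
\end{lemma}

\begin{proof}
If $\gamma$ is inaccessible then $p_\gamma\rest\gamma\in V_\gamma$. By
Fodor's lemma, $p_\gamma\rest\gamma$ is constant on a stationary set.
Intersect this set with the club of those $\delta$ such that
$\dom p_\gamma\subset\delta$ for all $\gamma<\delta$.
\end{proof}

\begin{corollary}\label{cor: cardinals}
In $V[G]$, the cardinal $\kappa$ and all regular cardinals $\le\iota$ remain
regular, and $2^{\aleph_0}=\kappa$.
\end{corollary}

\begin{proof}
The forcing $\P$ is ${<}\iota$-closed and $\kappa$-c.c., and $\B(m_h)$ is
c.c.c. So these cardinals, and also $\kappa^+$, remain regular in $V[H][s]$,
hence in $V[G]$. In $V[H]$ we have $|\B(m_h)|\le\kappa^{\aleph_0}=\kappa$,
so $V[H][s]$ has at most $\kappa$ reals. On the other hand $s\in V[G]$, and
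the reals $s(\alpha)$ are distinct because diagonals are $m_h$-null.
\end{proof}

\subsection{Real-valued measurability}

\begin{theorem}[{\cite[Theorem 3.18]{FGS}}]\label{thm: rvm}
Let $j\colon V\to M$ be an elementary embedding with critical point
$\kappa$, where $M^{<2^\kappa}\subset M$. Then $\Q_\kappa$ forces that
$\kappa=2^{\aleph_0}$ is real-valued measurable.
\end{theorem}

Such a $j$ exists whenever $\kappa$ is measurable and $2^\kappa=\kappa^+$.

\begin{proof}
The cardinal $\kappa$ is Mahlo, and $j$ fixes every member of $\P$ and of
$\Q$. Being closed under countable sequences, $M$ has the same Borel codes
as $V$. Let $\P'$ be the set of $q\in j(\P)$ whose domain is disjoint from
$\kappa$. Then $j(\P)=\{p\cup q : p\in\P,\ q\in\P'\}$. Let $\DD$ be the
family of all sets $j(\bar D)_\kappa$, where
$\bar D=\seq{D_\alpha}_{\alpha<\kappa}$ is a sequence of dense open subsets
of $\Q$. These are dense open subsets of $j(\Q)$, and $|\DD|\le2^\kappa$.

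\smallskip
\emph{Step 1: a product measure above $\kappa$.}
In $V$, list $\P\times\DD$ as $\seq{(p_\beta,E_\beta)}_{\beta<2^\kappa}$. We
build an increasing sequence $\seq{q_\beta}_{\beta<2^\kappa}$ in $\P'$. At
stage $\beta$ the sequence built so far is in $M$. Its length is less than
$2^\kappa\le(2^\kappa)^M$, and so less than every inaccessible of $M$ above
$\kappa$. Hence its union $q$ is in $\P'$. By Lemma \ref{lem: determine} in
$M$, extend $p_\beta\cup q$ to some $p'_\beta\cup q_\beta$ that determines
$E_\beta$, with $p'_\beta\in\P$ and $q_\beta\in\P'$.

Let $H'=\{q_\beta : \beta<2^\kappa\}$ and $h'=\bigcup H'$; both are in $V$.
For each $E\in\DD$ the set $\{p'_\beta : E_\beta=E\}$ is dense in $\P$, so
it meets $H$. Therefore the following holds in $V[G]$:
\begin{equation}\label{eq: meets}
\text{each $E\in\DD$ is determined by some $p\cup q$ with $m_p\in G$ and
$q\in H'$.}
\end{equation}
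We make no further use of $H$.

\smallskip
\emph{Step 2: a directed subset of $j(\Q)$.}
Let $t$ be $m_{h'}$-random over $V[G]$. We claim that for $\nu\in G$ and
$q\in H'$,
\begin{equation}\label{eq: avoids}
\text{$(s,t)$ lies in no $(\nu\times m_q)$-null Borel set $c$ of $V$.}
\end{equation}
Indeed, by Fubini's theorem the set of $x$ whose section $c_x$ is
$m_q$-positive is $\nu$-null. By Lemma \ref{lem: generic}, $s$ is not in
this set. So $c_s$ is an $m_q$-null set coded in $V[G]$, and $t\notin c_s$.

In $V[G][t]$, let $F$ be the set of all measures
\[ (\nu\times m_q)\|c, \]
where $\nu\in G$, $q\in H'$, and $c\in V$ is a Borel set in the domain of
$\nu\times m_q$ with $(s,t)\in c$. By \eqref{eq: avoids} these are well
defined, and they are conditions in $j(\Q)$. Every $\nu\in G$ has an
extension in $F$.

The set $F$ is directed. Given two members, coming from $(\nu_0,q^0,c_0)$
and $(\nu_1,q^1,c_1)$, take $\nu\in G$ below $\nu_0$ and $\nu_1$, and let
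$q$ be the larger of $q^0$ and $q^1$. By \eqref{eq: order},
$(\nu\times m_q)\|(c_0\cap c_1)$ extends both.

Finally, $F$ meets every $E\in\DD$. Take $p$ and $q$ as in
\eqref{eq: meets}, with witnessing sets $c_n$. By \eqref{eq: avoids},
$(s,t)$ lies in some $c_n$, and then $(m_p\times m_q)\|c_n\in F\cap E$.

\smallskip
\emph{Step 3: the ultrafilter.}
In $V[G][t]$, let $\UU$ be the family of all $\dot A^G$, where $\dot A\in V$
is a $\Q$-name for a subset of $\kappa$ and some member of $F$ forces over
$M$ that $\kappa\in j(\dot A)$. We verify (a) and (b) of Lemma
\ref{lem: Solovay}, with $V[G]$ as the ground model and $\B(m_{h'})$ as the
algebra. Together with Corollary \ref{cor: cardinals}, this proves the
theorem.

For (a), suppose that $\dot A^G\cap\dot B^G\subset\alpha<\kappa$. Some
$\nu\in G$ forces this, so $\nu=j(\nu)$ forces over $M$ that
$j(\dot A)\cap j(\dot B)\subset\alpha$. As $F$ is directed and contains an
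extension of $\nu$, its members cannot force $\kappa$ into both $j(\dot A)$
and $j(\dot B)$.

For (b), let $\gamma<\kappa$ and let $\dot f$ be a name for a function from
$\kappa$ to $\gamma$. Let $D_\alpha$ be the set of conditions deciding
$\dot f(\alpha)$. Since $F$ meets $j(\bar D)_\kappa$, some member of $F$
forces $j(\dot f)(\kappa)=\xi$ for some $\xi<j(\gamma)=\gamma$. As
$j(\xi)=\xi$, the preimage of $\xi$ under $\dot f^G$ belongs to $\UU$.
\end{proof}

\section{General sequences}

We recall the definitions of \cite[\S4]{FGS}. Let $\sigma<\kappa$ be regular
uncountable cardinals. A sequence of reals indexed by a set of ordinals $w$
is regarded as a point of $\R^{\otp w}$, by means of the order isomorphism.

\begin{definition}\label{def: general}
A \emph{$\kappa$-null sequence} of length $\sigma$ is a sequence
$\bar B=\seq{B_i}_{i<\sigma}$ in which each $B_i$ is a union of fewer than
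$\kappa$ Lebesgue null subsets of $\R^i$.

A \emph{noncountable club} on $[W]^{<\sigma}$ is a cofinal subset of
$[W]^{<\sigma}$ that is closed under unions of increasing chains whose
length is less than $\sigma$ and has uncountable cofinality.

A sequence of reals $\bar x=\seq{x_\alpha}_{\alpha\in W}$ \emph{escapes}
$\bar B$ if $\bar x\rest w\notin B_{\otp w}$ for all $w$ in some
noncountable club on $[W]^{<\sigma}$.

A sequence $\bar x\in\R^\kappa$ is \emph{$\sigma$-general} if for every
$\kappa$-null sequence $\bar B$ of length $\sigma$ there is a
$\theta<\kappa$ such that $\bar x\rest[\theta,\kappa)$ escapes $\bar B$.
\end{definition}

\subsection{In Solovay's model}

\begin{theorem}[{\cite[Theorem 4.6]{FGS}}]\label{thm: Solovay}
Let $\kappa$ be inaccessible, and let $\bar r\in\R^\kappa$ be random over
$V$ for Lebesgue measure. In $V[\bar r]$, the sequence $\bar r$ is
$\sigma$-general for every regular uncountable $\sigma<\kappa$.
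\end{theorem}

\begin{proof}
Let $\B$ be the measure algebra, and let $\bar B\in V[\bar r]$ be a
$\kappa$-null sequence of length $\sigma$. Altogether, fewer than $\kappa$
Borel null sets are needed to cover the $B_i$. By the chain condition and
the regularity of $\kappa$, there is a $\theta<\kappa$ such that each of
them is coded in $V[\bar r\rest\theta]$. Let $W=[\theta,\kappa)$ and
$\CC=[W]^{<\sigma}\cap V$. For $w\in\CC$, the point $\bar r\rest w$ of
$\R^{\otp w}$ is random over $V[\bar r\rest\theta]$, so it is not in
$B_{\otp w}$. By Fact \ref{fact: ccc}, $\CC$ is cofinal.

For closure we use a standard argument with the square of the forcing.
Suppose that $b\in\B$ forces that $\seq{\dot v_\xi}_{\xi<\lambda}$ is an
increasing chain in $\CC$ whose union $\dot v$ is not in $V$, where
$\lambda$ is regular and uncountable. Choose $b_\xi\le b$ deciding
$\dot v_\xi$. The partial order $\B\times\B$ is c.c.c., since incompatible
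pairs give almost disjoint rectangles of positive measure. So some generic
$K_0\times K_1$ contains $(b_\xi,b_\xi)$ for unboundedly many $\xi$;
otherwise a single $\xi<\lambda$ would be forced to be a strict bound, which
$(b_\xi,b_\xi)$ refutes. The two interpretations of the chain then agree
cofinally often. Thus $\dot v^{K_0}=\dot v^{K_1}$ is a set of ordinals in
$V[K_0]\cap V[K_1]$. It therefore lies in $V$, contrary to $b\in K_0$.
\end{proof}

\subsection{Two facts about $\Q_\kappa$}

We return to a Mahlo cardinal $\kappa$ and the models
$V\subset V[G]\subset V[H][s]$.

\subsubsection{Clubs meet the ground model}

\begin{lemma}\label{lem: clubs}
Let $\sigma$ be regular with $\aleph_2\le\sigma\le\iota$, let $W\in V$ be a
set of ordinals, and let $X=([W]^{<\sigma})^V$. Suppose that in $V[G]$,
$\CC$ is a noncountable club on $[W]^{<\sigma}$. Then every $a\in X$ is
contained in a member of $\CC\cap X$.
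\end{lemma}

\begin{proof}
In $V[G]$, choose $g\colon X\to\CC$ with $v\subset g(v)$ for all $v$. Since
$X$ is also $[W]^{<\sigma}$ of $V[H]$, Fact \ref{fact: ccc} gives
$g'\colon X\to X$ in $V[H]$ with $g(v)\subset g'(v)$ for all $v$. In $V[H]$,
define
\[ w_\xi=a\cup\bigcup_{\eta<\xi}g'(w_\eta)\in X \qquad(\xi\le\omega_1). \]
This sequence is in $V$, because $\P$ adds no sequences of its length. So
$\seq{g(w_\xi)}_{\xi<\omega_1}$ is in $V[G]$. As
$w_\xi\subset g(w_\xi)\subset w_{\xi+1}$, it is an increasing chain in $\CC$
with union $w_{\omega_1}$. Hence $a\subset w_{\omega_1}\in\CC\cap X$.
\end{proof}

\subsubsection{Biased subsequences}

Call a sequence $\seq{k_n}_{n<\omega}$ of zeros and ones \emph{biased} if
the averages $\frac1N\sum_{n<N}k_n$ do not converge to $1/2$. By the strong
law of large numbers, the biased sequences form a Borel null set.

\begin{lemma}\label{lem: bias}
In $V[G]$, for every $f\colon\kappa\to2$ and every $\theta<\kappa$ there is
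a strictly increasing sequence $\seq{\gamma_n}_{n<\omega}\in V$ in
$[\theta,\kappa)$ such that $\seq{f(\gamma_n)}_{n<\omega}$ is biased.
\end{lemma}

\begin{proof}
Suppose that $\mu\in\Q$ forces that $\dot f$ and $\theta$ are a
counterexample. In $V$, choose for each $\gamma<\kappa$ a condition
$[p_\gamma,b_\gamma]\le\mu$ that decides $\dot f(\gamma)$.

We may assume that $m_{p_\gamma}(b_\gamma)>2/3$. Indeed, $b_\gamma$ can be
approximated in measure by finite disjoint unions of basic clopen sets, so
some basic clopen set $U$ satisfies
$m_{p_\gamma}(b_\gamma\cap U)>\frac23m_{p_\gamma}(U)$. Now
$m_{p_\gamma}\|U=m_{p'}$, where $p'$ is obtained by shrinking finitely many
values of $p_\gamma$. Since
$[p',b_\gamma]=[p_\gamma,b_\gamma\cap U]\le[p_\gamma,b_\gamma]$, we can
replace $p_\gamma$ by $p'$.

By Lemma \ref{lem: Delta} there are
$\theta\le\gamma_0<\gamma_1<\cdots$ such that the $p_{\gamma_n}$ are
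pairwise compatible and the value decided for $\dot f(\gamma_n)$ is the same
$k$ for all $n$. Let $p=\bigcup_np_{\gamma_n}\in\P$, and let
\[ \varphi(x)=\limsup_{N\to\infty}\frac1N\,
   \bigl|\{n<N : x\in b_{\gamma_n}\}\bigr|. \]
Each of these averages is bounded by $1$ and has $m_p$-integral greater than
$2/3$. By Fatou's lemma $\int\varphi\,dm_p\ge2/3$, so
$c=\{x : \varphi(x)>1/2\}$ is $m_p$-positive.

Choose $H\ni p$ and $s\in c$. Whenever $s\in b_{\gamma_n}$ we have
$[p_{\gamma_n},b_{\gamma_n}]\in G$, and so $\mu\in G$ and
$\dot f^G(\gamma_n)=k$. This happens for a set of $n$ of upper density
greater than $1/2$. Thus $\seq{\dot f^G(\gamma_n)}_{n<\omega}$ is biased,
contrary to the choice of $\mu$.
\end{proof}

\subsection{In the extension by $\Q_\kappa$}

\begin{theorem}[{\cite[Theorems 4.14 and 4.15]{FGS}}]\label{thm: none}
Let $\kappa$ be Mahlo, and let $\sigma$ be regular with
$\aleph_2\le\sigma\le\iota$. There is a $\kappa$-null sequence $\bar B\in V$
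of length $\sigma$ such that in $V^{\Q_\kappa}$, for all
$\bar x\in\R^\kappa$ and all $\theta<\kappa$, the sequence
$\bar x\rest[\theta,\kappa)$ does not escape $\bar B$. In particular,
$V^{\Q_\kappa}$ has no $\sigma$-general sequence.
\end{theorem}

As in \cite{FGS}, $B_i$ is interpreted in the extension as the union of the
reinterpretations of the Borel null sets that make it up.

\begin{proof}
For $i<\sigma$ and a strictly increasing sequence
$\bar e=\seq{e_n}_{n<\omega}\in V$ of ordinals below $i$, let
\[ N^i_{\bar e}=\{\bar y\in\R^i : \seq{y_{e_n}(0)}_{n<\omega}
   \text{ is biased}\}. \]
This is a Borel null set. Let $B_i$ be the union of the $N^i_{\bar e}$ over
all such $\bar e$. There are fewer than $\kappa$ of them, so $\bar B$ is
$\kappa$-null in $V$ and, by Corollary \ref{cor: cardinals}, in $V[G]$.

In $V[G]$, let $\bar x\in\R^\kappa$, let $W=[\theta,\kappa)$, and let $\CC$
be any noncountable club on $[W]^{<\sigma}$. Lemma \ref{lem: bias} gives a
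strictly increasing sequence $\seq{\gamma_n}\in V$ in $W$ such that
$\seq{x_{\gamma_n}(0)}$ is biased. Lemma \ref{lem: clubs} gives some
$w\in\CC\cap V$ containing every $\gamma_n$. The sequence
$e_n=\otp(w\cap\gamma_n)$ is in $V$, and
$\bar x\rest w\in N^{\otp w}_{\bar e}\subset B_{\otp w}$. So $\CC$ does not
witness that $\bar x\rest W$ escapes $\bar B$.
\end{proof}

Thus if $\kappa$ is measurable and $2^\kappa=\kappa^+$, the continuum is
real-valued measurable both in Solovay's model and in $V^{\Q_\kappa}$, and
only the first has an $\aleph_2$-general sequence.

\end{document}
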